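# The supercritical Hénon problem with little or no symmetry: existence and sharp nonexistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladiali and Grossi proved that $-\Delta u=|x|^\alpha u^p$ has a positive Dirichlet solution for all $\alpha>0$ and $1<p<\frac{N+2+2\alpha}{N-2}$ in domains that are $O(N-1)\times O(1)$-invariant and angularly monotone. We prove this for a strictly larger class of domains, and for small $\alpha$ we remove every geometric hypothesis. We also show that the statement is false for generic domains containing the origin: if $p>5$ and $\alpha$ is large, there is no solution. The exponent $5$ is optimal in every dimension. This answers a question of Cowan and determines exactly which centred ellipsoids admit solutions in the full range.

## 1. Introduction

Throughout, $N\ge3$, $\alpha>0$, and $\Omega\subset\mathbb R^N$ is a bounded domain with $0\in\Omega$. We study
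$$-\Delta u=|x|^\alpha u^p,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$
Solutions are understood in $H^1_0(\Omega)\cap L^\infty(\Omega)\cap C^2(\Omega)$. They belong to $C(\overline\Omega)$ if $\Omega$ is Lipschitz, and to $C^2(\overline\Omega)$ if $\Omega$ is smooth. Put
$$2^*=\frac{2N}{N-2},\qquad p_S=\frac{N+2}{N-2},\qquad p_\alpha=\frac{N+2+2\alpha}{N-2}.$$

### Known results

For $1<p<p_S$, problem (P) is solvable in every domain. For $p\ge p_\alpha$ it has no solution in smooth domains that are star-shaped about $0$. In between, the following is known.

* Ni [17] solved (P) for all $p<p_\alpha$ in balls centred at $0$. Cowan [6] treated small perturbations of the ball, for $p$ outside a discrete set. He asked whether nonexistence can occur below $p_\alpha$ in a domain containing the origin.
* In general smooth domains, solutions exist when $p$ is close to $p_\alpha$ and $\alpha\notin2\mathbb N$ [9, 11]. By a Kelvin transform of [8], they also exist when $\alpha=(N-2)p-(N+2)$ is small.
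* The best full-range result is due to Gladiali and Grossi [10]. They solve (P) for all $\alpha>0$ and $1<p<p_\alpha$ if $\Omega$ is $O(N-1)\times O(1)$-invariant and
$$x\in\Omega,\quad |y|=|x|,\quad |y_N|\le|x_N|\quad\Longrightarrow\quad y\in\Omega. \tag{1}$$
They note that the method gives a partial range under $O(k)\times O(N-k)$ symmetry. Related monotonicity cones appear in [4, 7], and in [13] for entire solutions.

### New results

For $1\le k\le N-1$ let $\mathcal G_k=O(k)\times O(1)^{N-k}$. Call $\Omega$ **$k$-admissible** if it is $\mathcal G_k$-invariant and, whenever $x\in\Omega$, $j>k$ and $|x_j|>|x_1|$, exchanging $x_1$ and $x_j$ gives a point of $\Omega$. Set
$$p^{(k)}=\frac{N-k+3}{N-k-1}\quad(k\le N-2),\qquad p^{(N-1)}=\infty.$$

**Theorem 1 (all $\alpha$).** *If $\Omega$ is $k$-admissible, (P) has a $\mathcal G_k$-invariant solution for all $\alpha>0$ and $1<p<\min\{p_\alpha,p^{(k)}\}$. For $k=N-1$ this is the full range $1<p<p_\alpha$.*

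The case $k=N-1$ contains the theorem of [10]: under (1), our solution minimizes the same quotient on the same cone. The class of domains is strictly larger. For example,
$$\big\{(|(x_1,\dots,x_{N-1})|/a)^s+(|x_N|/b)^s<1\big\},\qquad 0<s<2,\quad b\le a,$$
is $(N-1)$-admissible and never satisfies (1). Indeed, $h(t)=a^{-s}(1-t)^{s/2}+b^{-s}t^{s/2}$ increases on $[0,\frac12]$ and satisfies $h(t)\le h(1-t)$ there, but decreases near $t=1$. The case $s=1$ gives double cones.

Write the Green function as $G_\Omega(x,y)=\Gamma(x-y)-H_\Omega(x,y)$, where $\Gamma(x)=c_N|x|^{2-N}$. The number
$$\mathfrak h(\Omega)=\operatorname{dist}(0,\partial\Omega)^{N-2}H_\Omega(0,0)\in(0,c_N]$$
is invariant under dilations. If $\Omega$ is convex, comparison with a half-space gives $\mathfrak h(\Omega)\ge2^{2-N}c_N$.

**Theorem 2 (all domains).** *For every $h>0$ there is $\alpha_0(N,h)>0$ such that (P) has a solution whenever $\mathfrak h(\Omega)\ge h$, $0<\alpha<\alpha_0$ and $1<p<p_\alpha$.*

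Thus, for small $\alpha$, the full range holds in every bounded domain. For convex domains, $\alpha_0$ depends only on $N$.

For large $\alpha$, the relevant object is the *farthest set*
$$\mathcal F=\{x\in\partial\Omega:\ |x|=\max\nolimits_{y\in\overline\Omega}|y|\}.$$

**Theorem 3 (domains of revolution).** *Let $\Omega$ be $O(N-1)$-invariant, with $\mathcal F$ disjoint from the $x_N$-axis. For every $p>1$, (P) has a solution for all sufficiently large $\alpha$.*

This covers cylinders, and needs neither (1) nor a reflection symmetry.

For smooth $\Omega$, call $\mathcal F$ *nondegenerate* if it is a finite disjoint union of closed submanifolds of $\partial\Omega$, and the Hessian of $|x|^2|_{\partial\Omega}$ is negative definite in the directions normal to $\mathcal F$.

**Theorem 4 (nonexistence).** *Let $\Omega$ be smooth, and let $\mathcal F$ be nondegenerate with all components of dimension at most $N-3$. For every $p>5$ there is $\alpha_1(\Omega,p)$ such that (P) has no solution for $\alpha\ge\alpha_1$.*

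No symmetry or energy bound is assumed on the solutions. Since $p<p_\alpha$ for large $\alpha$, this answers Cowan's question.

The hypothesis is generic. For any smooth bounded domain $D$, it holds for $\Omega=D-x_0$ for almost every $x_0\in D$, because $|x-x_0|^2$ is then a Morse function on $\partial D$ [16, Theorem 6.6]. It also holds for off-centre balls and centred prolate spheroids. So Theorem 2 fails without smallness of $\alpha$, and Theorem 1 fails under symmetry alone.

**Corollary 5.** *Let $\Omega$ be an ellipsoid centred at $0$ whose largest semi-axis has multiplicity $k$. Then (P) is solvable for all $\alpha>0$ and $1<p<p_\alpha$ if and only if $k\ge N-1$. If $k=N-2$, then for fixed $p>1$ and large $\alpha$, (P) is solvable when $p<5$ and unsolvable when $p>5$.*

*Proof.* In suitable coordinates $\Omega$ is $\min\{k,N-1\}$-admissible, and $\mathcal F$ is a nondegenerate $(k-1)$-sphere. Also $p^{(N-2)}=5$. Apply Theorems 1 and 4. ∎

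Hence neither $5$ nor $N-3$ can be improved in Theorem 4. We do not decide solvability in general domains for intermediate $\alpha$, or for large $\alpha$ with $p_S\le p\le5$.

## 2. Proofs of Theorems 1 and 3

### Proof of Theorem 1

We follow the invariant-cone scheme of [7, 10]. The new observation is that one reflection for each $j>k$ suffices.

For $j>k$ and $\varphi\in(0,\pi/2)$ set
$$\nu=-\sin\varphi\,e_1+\cos\varphi\,e_j,\qquad \tau=\cos\varphi\,e_1+\sin\varphi\,e_j,\qquad Q=\{(x\cdot\nu)(x\cdot\tau)>0\},$$
and let $\sigma$ be the reflection in $\nu^\perp$. Call $(\sigma,Q)$ *compatible* if $\sigma(\Omega\cap Q)\subset\Omega$. By hypothesis, the pairs with $\varphi=\pi/4$ are compatible.

Let $\mathcal K$ consist of the nonnegative $\mathcal G_k$-invariant $u\in H^1_0(\Omega)$, extended by zero, such that $u\circ\sigma\ge u$ a.e. on $Q$ for every compatible pair. This is a closed convex cone. It contains the nonnegative radial functions supported near $0$. It is stable under composition with nondecreasing Lipschitz functions vanishing at $0$. Write $|u|_q=(\int|x|^\alpha|u|^q)^{1/q}$.

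**Step 1: embedding.** Fix $q$ with $p+1<q<1+\min\{p_\alpha,p^{(k)}\}$. We claim that
$$|u|_q\le C\|\nabla u\|_2\qquad(u\in\mathcal K). \tag{2}$$
Let $x'=(x_1,\dots,x_k)$, $\Sigma=\{N|x'|^2\ge|x|^2\}$ and $A_r=\{r<|x|<2r\}$. If $x\notin\Sigma$, a coordinate $x_j$ of largest modulus has $j>k$ and $|x_j|>|x_1|$. Exchanging it with $x_1$ sends $x$ into $\Sigma$. Therefore
$$\int_{A_r}u^q\le N\int_{A_r\cap\Sigma}u^q.$$
On $A_r\cap\Sigma$ we have $|x'|\asymp r$. Apply, after a cutoff, the Sobolev inequality in the $N-k+1$ variables $(|x'|,x_{k+1},\dots,x_N)$. By scaling,
$$\int_{A_r}|x|^\alpha u^q\le Cr^{N+\alpha-\frac{N-2}2q}\Big(\int|\nabla u|^2+\frac{u^2}{|x|^2}\Big)^{q/2}.$$
The exponent of $r$ is positive. Hardy's inequality and summation over dyadic $r\le\operatorname{diam}\Omega$ give (2).

By (2), Rellich's theorem and interpolation, bounded sequences in $\mathcal K$ are precompact for $|\cdot|_{p+1}$. So
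$$\mathsf S=\inf\{\|\nabla u\|_2^2:\ u\in\mathcal K,\ |u|_{p+1}=1\}$$
is positive and is attained by some $u$.

**Step 2: invariance.** For $L>0$ let $f_L=|x|^\alpha\min\{u,L\}^p$, and let $v_L\in H_0^1(\Omega)$ solve $-\Delta v_L=f_L$. Then $v_L$ is nonnegative and invariant. For a compatible pair, put $w=(v_L-v_L\circ\sigma)^+\mathbf 1_Q$.

Both $w$ and $w\circ\sigma$ lie in $H_0^1(\Omega)$. To see this, note that $\sigma x\in\mathcal G_kx$ for $x\in\partial Q$: the map $\sigma$ fixes $\nu^\perp$, and changes the signs of $x_1$ and $x_j$ on $\tau^\perp$. In particular $\sigma(\Omega\cap\overline Q)\subset\Omega$. Approximate $v_L$ by nonnegative invariant Lipschitz functions with compact support in $\Omega$. The corresponding functions $w$ vanish on $\partial Q$, are Lipschitz, have compact support in $\Omega\cap\overline Q$, and converge in $H^1$.

Testing with $w$ and $w\circ\sigma$ gives
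$$\int|\nabla w|^2=\int_Q(f_L-f_L\circ\sigma)\,w\le0.$$
Hence $v_L\in\mathcal K$.

**Step 3: the equation.** By Hölder's inequality and Step 2,
$$\|\nabla v_L\|_2^2=\int f_Lv_L\le|v_L|_{p+1}\le\mathsf S^{-1/2}\|\nabla v_L\|_2.$$
Consequently
$$\|\nabla(u-\mathsf Sv_L)\|_2^2\le2\mathsf S-2\mathsf S\int f_Lu\longrightarrow0\qquad(L\to\infty).$$
By monotone convergence, $-\Delta u=\mathsf S|x|^\alpha u^p$ against all nonnegative, hence all, test functions in $H^1_0(\Omega)$.

**Step 4: regularity.** For $b\ge0$ let $w=u\min\{u,L\}^b\in\mathcal K$. Testing with $u\min\{u,L\}^{2b}$ and using (2), we get
$$|w|_q^2\le C\|\nabla w\|_2^2\le C_b\int|x|^\alpha u^{p-1}w^2\le C_b|w|_{p+1}^2.$$
Letting $L\to\infty$, finiteness of $|u|_{(1+b)(p+1)}$ implies finiteness of $|u|_{(1+b)q}$. Since $q>p+1$, iteration shows that $|x|^\alpha u^p\in L^s(\Omega)$ for all $s<\infty$. Thus $u\in L^\infty\cap C^2(\Omega)$, and $u>0$ by the maximum principle. The function $\mathsf S^{1/(p-1)}u$ solves (P). ∎

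### Proof of Theorem 3

Partial symmetry with large $\alpha$ was used in the ball in [2]. Dilate so that $\max_{\overline\Omega}|x|=1$, and let $x'=(x_1,\dots,x_{N-1})$. Choose $\epsilon>0$ and $\theta<1$ such that $|x|\le\theta$ on $T=\Omega\cap\{|x'|<\epsilon\}$. Fix $1<q<\min\{p,p_S\}$ and define
$$f(x,t)=\min\{|x|^\alpha t_+^p,\ t_+^q\}\ \text{ on }T,\qquad f(x,t)=|x|^\alpha t_+^p\ \text{ on }\Omega\setminus T.$$
The invariant subspace of $H^1_0(\Omega)$ embeds compactly into $L^{q+1}(\Omega)$ and into $L^s(\Omega\setminus T)$ for every $s<\infty$. Also $f(x,t)/t^q$ is nondecreasing in $t>0$. The mountain pass theorem, with averaging of test functions, gives a positive invariant solution of $-\Delta u=f(x,u)$. Its Dirichlet integral is at most a constant times the mountain pass level.

For any $\rho\in(\theta,1)$, a fixed invariant test function supported in $\Omega\cap\{|x|>\rho\}$ bounds this level by $C_\rho\rho^{-2\alpha/(p-1)}$. Hence $\|\nabla u\|_2\le e^{o(\alpha)}$ as $\alpha\to\infty$.

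The embeddings then show that $W=f(x,u)/u$ satisfies $\|W\|_s\le e^{o(\alpha)}$ for $s=2^*/(q-1)>N/2$. Moser's estimate for $-\Delta u=Wu$ gives
$$\|u\|_\infty\le C(1+\|W\|_s)^C\|u\|_2\le e^{o(\alpha)}.$$
So $\theta^\alpha u^{p-q}\le1$ for large $\alpha$, and $u$ solves (P). ∎

## 3. Proof of Theorem 2

Take sequences $\alpha_n\to0$, $p_S\le p_n<p_{\alpha_n}$ and $\Omega_n$ with $\mathfrak h_n=\mathfrak h(\Omega_n)\ge h$. It suffices to prove solvability for large $n$. We use a Lyapunov–Schmidt reduction, and remove the multipliers by Pohozaev identities.

Let $U$ be the standard radial bubble, so $-\Delta U=U^{p_S}$. For $z=(\lambda,\xi)$ put $U_z=\lambda^{-(N-2)/2}U((\cdot-\xi)/\lambda)$. Set
$$m=\int U^{p_S},\qquad A=\frac1{2^*}\int U^{2^*},\qquad \varepsilon_n=N+\alpha_n-\tfrac{N-2}2(p_n+1)\in(0,\alpha_n].$$
Solvability is invariant under dilations. We may therefore assume that $d_n=\operatorname{dist}(0,\partial\Omega_n)$ satisfies
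$$\tfrac{N-2}2\,m^2\,\mathfrak h_n\,d_n^{2-N}=A\varepsilon_n. \tag{3}$$
Then $d_n^{2-N}\asymp\varepsilon_n\to0$.

Let $L_0=x\cdot\nabla+\frac{N-2}2$, $L_i=\partial_i$ for $1\le i\le N$, and $Z_j=L_jU$. The $Z_j$ form a basis of the kernel of $-\Delta-p_SU^{p_S-1}$ in $D^{1,2}(\mathbb R^N)$ [3]. Fix a nonzero $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$. The Gram matrix $(\int\eta Z_iZ_j)$ is invertible. For $c\in\mathbb R^{N+1}$ write $q_c=\sum_jc_j\eta Z_j$.

**Step 1: reduction.** Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $s=(N+1)/p_S<N-2$. Define Banach spaces of functions on $\mathbb R^N$ by the norms
$$\|u\|_X=\|\langle x\rangle^su\|_\infty,\qquad \|f\|_Y=\big\||x|\langle x\rangle^{N-1/2}f\big\|_\infty.$$
We have $\Gamma*|f|\le C\|f\|_Y\langle x\rangle^{2-N}$. With local Hölder estimates, this shows that $\mathsf Gf=\Gamma*f$ is compact from $Y$ to $X$.

Let $\mathsf G_n$ have kernel $G_{\Omega_n}$, extended by zero. Then $0\le\Gamma(x-y)-G_{\Omega_n}(x,y)\le\Gamma(x-y)$. For $|x|\le d_n/2$ the middle term is at most $Cd_n^{2-N}$. Hence
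$$\|\mathsf G_n-\mathsf G\|_{Y\to X}\le Cd_n^{s+2-N}\to0.$$
Next write
$$F_n(u)=|x|^{\alpha_n}u_+^{p_n}=|x|^{\alpha_n}\langle x\rangle^{-sp_n}\,(\langle x\rangle^su)_+^{p_n}.$$
The coefficient converges to $\langle x\rangle^{-N-1}$ in $Y$. So $F_n:X\to Y$ converges to $F(u)=u_+^{p_S}$ in $C^1$ on bounded sets. It follows that the maps
$$\Phi_n(u,c)=\Big(u-\mathsf G_n(F_n(u)+q_c),\ \big(\textstyle\int\eta Z_ju\big)_j\Big)$$
of $X\times\mathbb R^{N+1}$ converge in $C^1$ on bounded sets to the analogous map $\Phi$ built from $\mathsf G$ and $F$.

The derivative $D\Phi(U,0)$ is the identity minus a compact operator. If $(\phi,c)$ is in its kernel, then $\phi\in D^{1,2}$ and $-\Delta\phi-p_SU^{p_S-1}\phi=q_c$. Testing with the $Z_i$ gives $c=0$. Nondegeneracy and the conditions $\int\eta Z_j\phi=0$ then give $\phi=0$. So $D\Phi(U,0)$ is invertible.

The inverse function theorem therefore applies uniformly in $n$. It gives a small closed ball $\mathcal B$ centred at $z_0=(1,0)$ and, for large $n$, continuous maps $z\mapsto(u_n(z),c_n(z))$ on $\mathcal B$ such that
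$$\Phi_n(u_n(z),c_n(z))=\Phi(U_z,0),\qquad (u_n(z),c_n(z))\to(U_z,0)\ \text{ uniformly on }\mathcal B.$$
Dropping $n$ and $z$ from the notation, we have
$$u=\mathsf G_nf,\qquad f=|x|^\alpha u_+^p+q_c,\qquad |f|\le C\langle x\rangle^{-N-1/2}.$$

Integration by parts shows that the matrix $(\int\eta Z_jL_iu)$ depends continuously on $u\in X$. It is therefore invertible if $\mathcal B$ is small and $n$ is large. To obtain $c=0$, it suffices to find $z$ with $\int q_cL_iu=0$ for all $i$.

**Step 2: the far field.** All $o(1)$ terms below are uniform on $\mathcal B$. Put $\widetilde\Omega=\Omega_n/d$ and
$$\tilde u(y)=d^{N-2}u(dy)=\int G_{\widetilde\Omega}(y,x/d)f(x)\,dx.$$
Let $\frac14\le|y|\le\frac34$. The region $|x|>\sqrt d$ contributes $O(d^{-1/4})$. On $|x|\le\sqrt d$, harmonic estimates give $G_{\widetilde\Omega}(y,x/d)=G_{\widetilde\Omega}(y,0)+O(d^{-1/2})$. Also $\int f\to m\lambda^{(N-2)/2}$ and $\Delta\tilde u(y)=O(d^{-1/2})$. Hence, near $|y|=\frac12$,
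$$\tilde u=m\lambda^{(N-2)/2}G_{\widetilde\Omega}(\cdot,0)+o(1)\quad\text{in }C^1, \tag{4}$$
and the right side is bounded in $C^1$ there.

**Step 3: the multipliers.** Let $V=|x|^\alpha u_+^{p+1}$ and
$$\mathcal P(v,r)=\int_{\partial B_r}\Big(L_0v\,\partial_rv-\frac r2|\nabla v|^2\Big).$$
Multiply $-\Delta u=f$ by $L_0u$ and by $\nabla u$, and integrate over $B_{d/2}$:
$$\int q_cL_0u=\frac{\varepsilon_n}{p+1}\int_{B_{d/2}}V-\mathcal P(u,d/2)-\frac d{2(p+1)}\int_{\partial B_{d/2}}V,$$
$$\int q_c\nabla u=\frac\alpha{p+1}\int_{B_{d/2}}\frac x{|x|^2}V+O\Big(\int_{\partial B_{d/2}}|\nabla u|^2+V\Big).$$
By (4) and the bound on $f$, the last terms are $O(d^{3/2-N})$ and $O(d^{1-N})$ respectively. Both are $o(\varepsilon_n)$.

By harmonicity, $\mathcal P(G_{\widetilde\Omega}(\cdot,0),r)$ is independent of $r\in(0,1)$. Letting $r\to0$ gives the value $\frac{N-2}2\mathfrak h_n$. So (3) and (4) yield
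$$\mathcal P(u,d/2)=d^{2-N}\mathcal P(\tilde u,1/2)=\varepsilon_n\big(A\lambda^{N-2}+o(1)\big).$$
Therefore, uniformly on $\mathcal B$,
$$\Big(-\frac1{\varepsilon_n}\int q_cL_0u,\ \frac1{\alpha_n}\int q_c\nabla u\Big)\longrightarrow\mathcal V(z)=\Big(A(\lambda^{N-2}-1),\ \frac1{2^*}\int\frac x{|x|^2}U_z^{2^*}\Big).$$
Pairing $x$ with $-x$ shows that $\int\frac{\xi\cdot x}{|x|^2}U_z^{2^*}>0$ for $\xi\ne0$. Thus $\mathcal V(z)\cdot(z-z_0)>0$ on $\partial\mathcal B$.

By Brouwer's theorem, for large $n$ the left side vanishes at some $z\in\mathcal B$. There $c=0$, so $u=\mathsf G_n(|x|^\alpha u_+^p)$. This function is bounded and nonzero, hence positive, and it solves (P). ∎

## 4. A local estimate for $p>5$

The proof of Theorem 4 rests on the following proposition. It has no a priori energy assumption.

**Proposition 6.** *Let $N\ge3$, $p>5$, $\Lambda\ge1$ and $\eta\in(0,1)$. There is $C_*=C_*(N,p,\Lambda,\eta)$ with the following property. Let $u,K>0$ be smooth in $B_3$, with*
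$$-\Delta u=Ku^p,\qquad |\log K|+|\nabla\log K|\le\Lambda,$$
*and put $E=\int_{B_2}(|\nabla u|^2+Ku^{p+1}+u^2)$. If $\int_{B_1}Ku^{p+1}>\eta E$, then*
$$E\le C_*\qquad\text{and}\qquad\inf_{B_1}u\ge1/C_*.$$

The idea is that, for $p>5$, a modified stress-energy tensor has at most two small eigenvalues. This forces the energy to be, quantitatively, at least $(N-2)$-dimensional. The relation between rank and dimension for divergence-free matrix measures is in [1]. Heat extensions are used for dimension estimates in [15]. Step 5 adapts a truncation argument of Ledoux [14].

*Proof.* Until Step 6, constants depend only on $N,p,\Lambda$. Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Let $\gamma_t$ be the heat kernel, and set
$$g=|\nabla u|^2,\quad V=Ku^{p+1},\quad w=u^{p-1},\quad \mu=\zeta^2(g+V),\quad \mu_t=\gamma_t*\mu>0.$$
The symbol $\iint$ denotes integration over $(t,x)\in(0,1)\times\mathbb R^N$.

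**Step 1: a tensor with small divergence.** Call a family $R_t$ *controlled* if $\iint|R_t|^2/\mu_t\le CE$. We use the following criterion.

> Let $j\in\{0,1,2\}$. If $|f_t|\le t^{j/2}\sqrt\mu\,h_t$ and $\int_0^1\!\int_{B_2}h_t^2\le CE$, then $\nabla^j(\gamma_t*f_t)$ is controlled.

Indeed, $t^{j/2}|\nabla^j\gamma_t(x)|\le C(1+|x|^2/t)\gamma_t(x)$. By Cauchy–Schwarz,
$$|\nabla^j\gamma_t*f_t|^2\le C\mu_t\cdot\big[(1+|\cdot|^2/t)^2\gamma_t\big]*(h_t^2\mathbf 1_{B_2}),$$
and the kernel in brackets has integral independent of $t$.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_t=\chi(tw)$. We apply the criterion three times.

(a) The tensor $T=(\frac g2-\frac V{p+1})I-\nabla u\otimes\nabla u$ satisfies $\operatorname{div}T=-\frac V{p+1}\nabla\log K$. Hence $|\operatorname{div}(\zeta^2T)|\le C\sqrt\mu\sqrt{g+V}$, and $\operatorname{div}(\gamma_t*(\zeta^2T))$ is controlled.

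(b) We have $|\nabla(\zeta^2(1-\chi_t)V)|\le\sqrt\mu\,h_t$, where
$$h_t^2=C\big(V+wg\,\mathbf 1_{\{tw\le2\}}\big),\qquad\int_0^1h_t^2\,dt\le C(V+g).$$
So $\nabla\gamma_t*(\zeta^2(1-\chi_t)V)$ is controlled.

(c) Since $\operatorname{div}(u\nabla u)=g-V$,
$$\zeta^2\chi_t(g-V)=\operatorname{div}(\zeta^2\chi_tu\nabla u)-r_t,\qquad r_t=(p-1)\zeta^2\,tw\,\chi'(tw)\,g+2\zeta\chi_tu\nabla u\cdot\nabla\zeta.$$
Take
$$h_t^2=C\big(t^{-2}u^2\mathbf 1_{\{tw\ge1\}}+t^{-1}g\,\mathbf 1_{\{1\le tw\le2\}}\big).$$
Then $|\zeta^2\chi_tu\nabla u|\le t\sqrt\mu\,h_t$ and $|r_t|\le t^{1/2}\sqrt\mu\,h_t$. Also $\int_0^1h_t^2\,dt\le C(u^2w+g)\le C(V+g)$. So $\nabla\gamma_t*(\zeta^2\chi_t(g-V))$ is controlled.

Since $p>5$, the number $\lambda=\frac12(\frac16-\frac1{p+1})$ is positive. Define
$$S_t=\zeta^2T+\Big(\frac1{p+1}+\lambda\Big)\zeta^2(V-\chi_tg)\,I.$$
Because $V-\chi_tg=(1-\chi_t)V-\chi_t(g-V)$, (a)–(c) show that $\operatorname{div}(\gamma_t*S_t)$ is controlled. Moreover,
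$$S_t=\zeta^2(s_tI-\nabla u\otimes\nabla u),\qquad s_t\ge\frac g3+\lambda(g+V).$$
So the trace of $S_t$ on every three-dimensional subspace is at least $3\lambda\mu$. Finally $|S_t|\le C\mu$, and $\iint|\partial_tS_t|\le CE$ because $\chi_t$ is monotone in $t$.

**Step 2: the normalized tensor.** Put
$$M=\frac{\gamma_t*S_t}{\mu_t},\qquad a=\nabla\log\mu_t.$$
Then $|M|\le C$. The trace of $M$ on every three-dimensional subspace is at least $3\lambda$. Thus $M$ has at most two eigenvalues below $\lambda$.

Direct differentiation gives
$$(\partial_t-\Delta)(\mu_t|M|^2)=-2\mu_t|\nabla M|^2+2M:(\gamma_t*\partial_tS_t).$$
Integrate over $(t_0,1)\times\mathbb R^N$ and let $t_0\to0$. This is legitimate because $\mu_t$ has Gaussian decay, while $M$, $a$ and their derivatives grow at most polynomially. We get $\iint\mu_t|\nabla M|^2\le CE$. Since $\operatorname{div}(\gamma_t*S_t)=\mu_t(Ma+\operatorname{div}M)$ is controlled,
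$$\iint\mu_t\big(|\nabla M|^2+|Ma|^2\big)\le CE. \tag{5}$$

Choose $\psi\in C_c^\infty(-\lambda,\lambda)$ with $0\le\psi\le1$ and $\psi=1$ on $[-\lambda/2,\lambda/2]$. The matrix $\Pi=\psi(M)$ is a smooth function of $M$, and
$$\Pi\ge0,\qquad\operatorname{tr}\Pi\le2,\qquad|\nabla\Pi|\le C|\nabla M|,\qquad|a|^2\le\Pi a\cdot a+4\lambda^{-2}|Ma|^2. \tag{6}$$
The function $e^{|x|^2/4t}\mu_t$ is a Laplace transform of a positive measure, so it is log-convex. This gives Hamilton's inequality $\nabla a\ge-I/(2t)$ [12]. Hence
$$-\Pi:\nabla a\le1/t. \tag{7}$$

**Step 3: an entropy estimate.** Set
$$\beta=1+\frac1{2(p-1)}\in\Big(1,\frac N2\Big),\qquad Z=\log\frac{t^\beta\mu_t}E.$$
Fix a smooth convex $\Psi$ with $\Psi=0$ on $(-\infty,0]$ and $\Psi'=1$ on $[1,\infty)$. Define
$$\mathcal A=\iint\frac{\mu_t}t\,\Psi'(Z),\qquad\mathcal D=\iint\mu_t\,(\Psi'+\Psi'')(Z)\,|a|^2.$$
We have $Z<0$ for small $t$, because $\mu$ is bounded. We also have $Z<0$ for $t\ge1$, because $\mu_t\le(4\pi t)^{-N/2}E$. So $\{Z\ge0\}$ is a compact subset of $(0,1)\times\mathbb R^N$, and $\mathcal A,\mathcal D$ are finite.

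Integrating the identity
$$\frac d{dt}\int\mu_t\Psi(Z)=\frac\beta t\int\mu_t\Psi'(Z)-\int\mu_t(\Psi'+\Psi'')(Z)|a|^2$$
over $(0,1)$ gives $\mathcal D=\beta\mathcal A$. On the other hand,
$$\operatorname{div}\big(\mu_t\Psi'(Z)\Pi a\big)=\mu_t(\Psi'+\Psi'')(Z)\,\Pi a\cdot a+\mu_t\Psi'(Z)\big(\Pi:\nabla a+a\cdot\operatorname{div}\Pi\big).$$
Integrate this, and use (5)–(7), Cauchy–Schwarz and $0\le\Psi'\le1$. The result is
$$\mathcal D\le\mathcal A+C\sqrt{E\mathcal D}+CE.$$
Since $\mathcal D=\beta\mathcal A$ and $\beta>1$, we conclude that
$$\mathcal A\le CE. \tag{8}$$

**Step 4: a maximal estimate.** For large $\Theta$ let
$$F_\Theta=\{x:\ \mu_s(x)>\Theta Es^{-\beta}\text{ for some }s>0\}.$$
Take $x\in F_\Theta$ and such an $s$. If $t\ge2s$ and $|y-x|\le\sqrt t$, then
$$\gamma_t(y-\cdot)\ge e^{-1/2}(s/t)^{N/2}\gamma_s(x-\cdot).$$
Hence $Z(t,\cdot)\ge1$ on $B_{\sqrt t}(x)$ whenever $2\le t/s\le(e^{-3/2}\Theta)^{2/N}$. Such $t$ are necessarily less than $1$. By Fubini's theorem,
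$$\mathcal A\ge\int\mu(x)\int_0^1\int_{\{Z(t,\cdot)\ge1\}}\gamma_t(y-x)\,dy\,\frac{dt}t\,dx\ge c\log\Theta\int_{F_\Theta}\mu.$$
With (8), this gives
$$\int_{F_\Theta}\mu\le\frac{CE}{\log\Theta}. \tag{9}$$

**Step 5: large values of $u$ carry little energy.** Let $\tau\in(0,1)$. For integers $j\ge1$ put
$$A_j=B_1\cap\{2^j\le u<2^{j+1}\},\qquad v_j=\zeta\min\{(u-2^{j-1})_+,\,2^{j-1}\},\qquad t_j=\tau2^{-j(p-1)}.$$
Then $v_j=2^{j-1}$ on $A_j$, and $\sum_j\|\nabla v_j\|_2^2\le CE$.

Let $A_j'=A_j\cap\{\gamma_{t_j}*v_j<2^{j-2}\}$. Plancherel's theorem gives $\|v-\gamma_t*v\|_2^2\le t\|\nabla v\|_2^2$. Hence $|A_j'|\le C2^{-2j}t_j\|\nabla v_j\|_2^2$, and
$$\sum_j\int_{A_j'}V\le C\tau E. \tag{10}$$
Everywhere we have $\mu\ge c2^{j(p-1)}v_j^2$. By Jensen's inequality, $\mu_{t_j}\ge c2^{j(p+1)}$ on $A_j\setminus A_j'$. Since $p+1-\beta(p-1)=\frac32$, this says that
$$t_j^\beta\mu_{t_j}\ge c\,\tau^\beta u^{3/2}\quad\text{on }A_j\setminus A_j'.$$
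So every point of $A_j\setminus A'_j$ at which $u>L:=2+C(\tau^{-\beta}\Theta E)^{2/3}$ lies in $F_\Theta$. By (9) and (10),
$$\int_{B_1\cap\{u>L\}}V\le C\Big(\tau+\frac1{\log\Theta}\Big)E.$$

**Step 6: conclusion.** Fix $\tau$ and $\Theta$ so that the last bound is at most $\eta E/2$. Constants may now depend on $\eta$. By hypothesis,
$$\frac\eta2E\le\int_{B_1\cap\{u\le L\}}V,\qquad L\le C(1+E)^{2/3}. \tag{11}$$
Let $m=\inf_{B_1}u$. The Green function of $B_2$ is bounded below on $B_1\times B_1$, so $\int_{B_1}Ku^p\le Cm$. In particular $m^p\le Cm$, so $m\le C$.

Now (11) gives $E\le CLm\le C(1+E)^{2/3}$. Therefore $E\le C$, $L\le C$ and $E\le Cm$.

Finally, $p+1>6\ge2^*$. By (11) and the Sobolev inequality,
$$E\le C\int_{B_1}u^{2^*}\le CE^{2^*/2}.$$
Thus $E\ge c$, and hence $m\ge c$. ∎

## 5. Proof of Theorem 4

Dilate so that $\max_{\overline\Omega}|x|=1$. Suppose that $u=u_\alpha$ solves (P) along a sequence $\alpha\to\infty$. Let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$, and let $\nu$ be the outer normal. Set
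$$g=|\nabla u|^2,\qquad V=|x|^\alpha u^{p+1},\qquad\mathcal E=\int_\Omega g=\int_\Omega V.$$
For a smooth vector field $X$ on $\overline\Omega$, the Pohozaev identity reads
$$\frac12\int_{\partial\Omega}g\,X\cdot\nu=\int_\Omega\Big[DX\,\nabla u\cdot\nabla u-\Big(\frac g2-\frac V{p+1}\Big)\operatorname{div}X+\frac\alpha{p+1}\,\frac{X\cdot x}{|x|^2}\,V\Big]. \tag{12}$$

**Step 1: three bounds.** Let $\phi$ solve $-\Delta\phi=1$ with zero boundary values, so that $\phi\asymp\delta$. Apply (12) with $X=\phi x$, and then with an extension of $\nu$ that vanishes near $0$. This gives
$$\int_\Omega\delta V\le\frac{C\mathcal E}\alpha,\qquad\int_{\partial\Omega}g\le C\alpha\mathcal E. \tag{13}$$

Let $\ell=\int_\Omega u=\int_\Omega\phi|x|^\alpha u^p$. The standard bound $G_\Omega(x,y)\ge c\,\delta(x)\delta(y)$ [5] gives $u\ge c\ell\delta$. Therefore
$$\ell\ge c\,\ell^p\int_\Omega|x|^\alpha\delta^{p+1}\ge c\,\ell^p\alpha^{-N-p-1}.$$
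For the last inequality, integrate over $B_{1/\alpha}((1-2/\alpha)q)$ with $q\in\mathcal F$. Thus
$$\Big(\int_\Omega u\Big)^{p-1}\le C\alpha^{N+p+1}. \tag{14}$$

**Step 2: $V$ concentrates on $\mathcal F$.** We prove that for every $\theta\in(0,1)$,
$$\int_{\Omega\cap\{|x|\le\theta\}}V=o(\mathcal E). \tag{15}$$
Fix $R\ge1$ and $\eta\in(0,1)$. By (13), the region $\{\delta\ge R/\alpha\}$ contributes at most $C\mathcal E/R$.

Take a Whitney cover of $\Omega\cap\{|x|\le\theta,\ \delta<R/\alpha\}$ by balls $B^i=B_{r_i}(x_i)$ centred in this set, with $r_i=\delta(x_i)/4$. The doubled balls have overlap bounded in terms of $N$. For large $\alpha$, Proposition 6 applies, with $\Lambda=CR$, to
$$\tilde u(y)=(r_i^2|x_i|^\alpha)^{1/(p-1)}u(x_i+r_iy),\qquad K(y)=\frac{|x_i+r_iy|^\alpha}{|x_i|^\alpha}.$$
Put $m_i=\inf_{B^i}u$. Scaling back, each ball satisfies one of two alternatives:

* **(I)** $\displaystyle\int_{B^i}V\le\eta\int_{2B^i}(g+V+r_i^{-2}u^2)$.
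* **(II)** $r_i^2|x_i|^\alpha m_i^{p-1}\ge C_*^{1-p}$ and $\displaystyle\int_{B^i}V\le C_*^3\,r_i^{N-2}m_i^2$.

The second inequality in (II) comes from $E\le C_*\le C_*^3(\inf_{B_1}\tilde u)^2$.

By Hardy's inequality $\int u^2/\delta^2\le C\mathcal E$, the balls of type (I) contribute at most $C\eta\mathcal E$. Here $C$ is independent of $R$ and $\eta$.

For a ball of type (II), use $m_i\le Cr_i^{-N}\int_\Omega u$ and (14) to get
$$r_i^{N(p-1)-2}\le C_{R,\eta}\,\theta^\alpha\alpha^{N+p+1}.$$
So $r_i\le\alpha^{-2}$ for all these balls once $\alpha$ is large.

For $y\in B^i$, let $\pi y$ be the nearest boundary point. The ball $B'=B_{\delta(y)}(y)$ has radius between $3r_i$ and $5r_i$, and $B^i\subset B_{2r_i}(y)$. The maximum principle gives
$$u\ge c\,m_ir_i^{N-2}G_{B'}(\cdot,x_i)\quad\text{in }B'\setminus B^i.$$
Comparing normal derivatives at $\pi y$ yields $|\nabla u(\pi y)|\ge c\,m_i/r_i$. Therefore
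$$r_i^{N-2}m_i^2\le C\int_{B^i}g(\pi y)\,dy.$$
By (13), the balls of type (II) contribute at most
$$C_{R,\eta}\int_{\Omega\cap\{\delta<5\alpha^{-2}\}}g(\pi y)\,dy\le C_{R,\eta}\,\alpha^{-2}\int_{\partial\Omega}g\le C_{R,\eta}\,\frac{\mathcal E}\alpha.$$
Let $\alpha\to\infty$, then $\eta\to0$ and $R\to\infty$. This proves (15). Along a subsequence, $\mathcal E^{-1}V\,dx$ therefore converges weakly to a probability measure $\mathfrak m$ on $\mathcal F$.

**Step 3: $g$ has the same limit.** For $\varphi\in C_c^\infty(\Omega)$, testing (P) with $\varphi^2/u$ gives Picone's inequality $\int|x|^\alpha u^{p-1}\varphi^2\le\int|\nabla\varphi|^2$. By Cauchy–Schwarz and (15),
$$\Big|\int\nabla u\cdot\nabla\varphi\Big|=\Big|\int|x|^\alpha u^p\varphi\Big|\le\Big(\int_{\operatorname{supp}\varphi}V\Big)^{1/2}\|\nabla\varphi\|_2=o(\mathcal E^{1/2}).$$
So $\mathcal E^{-1/2}u\rightharpoonup0$ in $H^1_0(\Omega)$, and $\int u^2=o(\mathcal E)$. For every $\psi\in C^\infty(\overline\Omega)$,
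$$\int_\Omega\psi\,(g-V)=\frac12\int_\Omega u^2\Delta\psi=o(\mathcal E).$$
Hence $\mathcal E^{-1}g\,dx$ also converges weakly to $\mathfrak m$.

**Step 4: dilation normal to $\mathcal F$.** Pohozaev fields that dilate only some directions go back to Passaseo [18]. Near $\mathcal F$, use the tubular coordinates
$$x=\exp_q(y)-t\,\nu(\exp_q(y)).$$
Here $q\in\mathcal F$, the vector $y\in T_q\partial\Omega$ is normal to $\mathcal F$, $t\ge0$, and $\exp$ is the exponential map of $\partial\Omega$.

Let $X_0=y\cdot\partial_y+t\,\partial_t$ be the generator of dilations in $(y,t)$. It is tangent to $\partial\Omega$. At $q\in\mathcal F$, the matrix $DX_0(q)$ is the orthogonal projection onto $(T_q\mathcal F)^\perp$. Its rank $n(q)$ is at least $3$.

We have $\nu(q)=q$ on $\mathcal F$, so $\partial_t|x|^2=-2$ there. Together with nondegeneracy, this gives
$$2X_0\cdot x\le-c|y|^2+C|y|t-t\le0$$
in a neighbourhood of $\mathcal F$ in $\overline\Omega$. Multiply $X_0$ by a nonnegative cutoff supported in this neighbourhood and equal to $1$ near $\mathcal F$. The resulting field $X$ is independent of $\alpha$. It satisfies $X\cdot\nu=0$ on $\partial\Omega$ and $X\cdot x\le0$ in $\Omega$.

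Insert $X$ in (12), drop the nonpositive last term, divide by $\mathcal E$, and let $\alpha\to\infty$. Since $DX\le I$ on $\mathcal F$, Steps 2 and 3 give
$$0\le\int_{\mathcal F}\Big[1-n(q)\Big(\frac12-\frac1{p+1}\Big)\Big]\,d\mathfrak m(q)\le\frac3{p+1}-\frac12<0.$$
This contradiction proves Theorem 4. ∎

## References

1. A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, F. Rindler, *Dimensional estimates and rectifiability for measures satisfying linear PDE constraints*, Geom. Funct. Anal. 29 (2019).
2. M. Badiale, E. Serra, *Multiplicity results for the supercritical Hénon equation*, Adv. Nonlinear Stud. 4 (2004).
3. G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
4. A. Boscaggin, F. Colasuonno, B. Noris, T. Weth, *A supercritical elliptic equation in the annulus*, Ann. Inst. H. Poincaré C 40 (2023).
5. H. Brezis, X. Cabré, *Some simple nonlinear PDE's without solutions*, Boll. Unione Mat. Ital. (8) 1-B (1998).
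6. C. Cowan, *Supercritical elliptic problems on a perturbation of the ball*, J. Differential Equations 256 (2014); arXiv:1302.0364.
7. C. Cowan, A. Moameni, *On supercritical elliptic problems: existence, multiplicity of positive and symmetry breaking solutions*, arXiv:2206.12752.
8. J. Dávila, M. del Pino, M. Musso, J. Wei, *Fast and slow decay solutions for supercritical elliptic problems in exterior domains*, Calc. Var. Partial Differential Equations 32 (2008).
9. F. Gladiali, M. Grossi, *Supercritical elliptic problem with nonautonomous nonlinearities*, J. Differential Equations 253 (2012).
10. F. Gladiali, M. Grossi, *The Hénon equation beyond the critical Sobolev exponent*, arXiv:2610.39976.
11. F. Gladiali, M. Grossi, S. L. N. Neves, *Nonradial solutions for the Hénon equation in $\mathbb R^N$*, Adv. Math. 249 (2013).
12. R. S. Hamilton, *A matrix Harnack estimate for the heat equation*, Comm. Anal. Geom. 1 (1993).
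13. P. Le, *Nonradial entire solutions of the critical Hénon equation for every $\alpha>2$*, arXiv:2611.02420.
14. M. Ledoux, *On improved Sobolev embedding theorems*, Math. Res. Lett. 10 (2003).
15. D. Stolyarov, *Dimension estimates for vectorial measures with restricted spectrum*, J. Funct. Anal. 284 (2023).
16. J. Milnor, *Morse Theory*, Princeton University Press, 1963.
17. W.-M. Ni, *A nonlinear Dirichlet problem on the unit ball and its applications*, Indiana Univ. Math. J. 31 (1982).
18. D. Passaseo, *Nonexistence results for elliptic problems with supercritical nonlinearity in nontrivial domains*, J. Funct. Anal. 114 (1993).
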